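\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{Cor}[theorem]{Corollary}
\newtheorem{Def}[theorem]{Definition}
\newenvironment{myproof}{\noindent {\sc Proof:}}{\hfill$\Box$\medskip}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\maxcut}{\textsc{MaxCut}}
\newcommand{\Ramp}{\textsc{Ramp}}
\newcommand{\Layers}{\textsc{Layers}}
\newcommand{\ad}{\operatorname{ad}}

\title{QAOA Solves {\sc MaxCut} on Regular Bipartite Graphs\\ at Polynomial Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Below logarithmic depth, the Quantum Approximate Optimization Algorithm (QAOA)
does little better than a random cut on random regular bipartite graphs of large
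degree. Farhi, Gamarnik and Gutmann, who proved this, asked how close to optimal
it can get at higher depth. We show that it reaches the exact optimum at
polynomial depth on every regular bipartite graph. On expanders, which include
their examples, depth $O(n^{1+\delta})$ is enough for any constant $\delta>0$.
The algorithm is the standard one, and the angles are explicit and do not depend
on the edges of the graph. The same holds for their independent set examples, and
for planted instances that are far from bipartite.

The main ingredient is a spectral gap bound that may be useful elsewhere. If the
top eigenvector of the coupling matrix has entries $\pm1$, then QAOA can simulate
a path of Hamiltonians whose ground states are known exactly. Along this path the
many-body gap is at least the gap of the $n\times n$ coupling matrix divided by
$4n$.
\end{abstract}

\section{Introduction}

The \maxcut\ problem asks for a partition of the vertices of a graph into two
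sides so that as many edges as possible go across. A random partition cuts half
of the edges, and semidefinite programming gives a $0.878$-approximation
\cite{GW95}. The QAOA of Farhi, Goldstone and Gutmann \cite{FGG14} is a quantum
algorithm for this problem with one qubit per vertex. Let $X_i,Y_i,Z_i$ be the
Pauli operators on qubit $i$, let $B=\sum_i X_i$, and let $C$ be the cost function
written as a diagonal operator. At \emph{depth} $p$, the algorithm prepares
\[
 e^{-i\beta_pB}e^{-i\gamma_pC}\cdots e^{-i\beta_1B}e^{-i\gamma_1C}\ket{+}^{\otimes n}
\]
for some angles $\beta_j,\gamma_j$, and measures in the computational basis. With
the best angles the expected cut tends to the optimum as $p\to\infty$
\cite{FGG14}. That argument uses the adiabatic theorem and gives no polynomial
bound on $p$.

The best known obstacles for QAOA on \maxcut\ come from regular bipartite graphs.
Bravyi, Kliesch, Koenig and Tang \cite{BKKT20} showed that on bipartite
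$d$-regular Ramanujan graphs its approximation ratio is at most
$5/6+O(1/\sqrt d)$ up to depth of order $(\log n)/d$. Farhi, Gamarnik and Gutmann
\cite{FGG20} considered random bipartite $d$-regular graphs. If
$(d-1)^{2p}<n^{c}$ for a constant $c<1$, the ratio is at most
$1/2+O(1/\sqrt d)$ for \maxcut, and $O((\log d)/d)$ for maximum independent set.

Both proofs use the fact that a shallow circuit cannot see the whole graph. They
leave open whether this is the only difficulty. The paper \cite{FGG20} ends with
the question of how close to optimal QAOA can get at higher depth. The problem is
easy classically, but QAOA has no workspace and cannot address a single vertex.
Its only two operations act on the entire graph at once. To our knowledge, no
polynomial depth was known to raise the ratio on these graphs above $1/2$ by a
constant independent of $d$.

\subsection{Our contributions}

1. We answer this question: QAOA finds the exact optimum at polynomial depth. The
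\emph{gap} of a $d$-regular graph with adjacency matrix $A$ is one minus the
second largest eigenvalue of $A/d$. All graphs are simple, and $d\ge1$.

\begin{theorem}\label{thm:main}
Fix $\delta>0$. For all $n,d$ and all $\eta,g\in(0,1]$ there is an explicit
sequence of angles of depth
\[
 p=O_\delta\Bigl(\bigl(n\,\eta^{-1}g^{-3/2}\bigr)^{1+\delta}\Bigr)
\]
with the following property. On every $d$-regular bipartite graph with $n$
vertices and gap at least $g$, QAOA outputs a maximum cut with probability at
least $1-\eta^2$. With the cost function of \cite{FGG20} for independent sets, it
outputs a maximum independent set with the same probability at depth $2p$.
\end{theorem}

For $d\ge3$, the graphs of \cite{BKKT20} have constant gap, and so do those of
\cite{FGG20} with high probability \cite{BDH22}. For constant $\eta$ the depth on
them is $O(n^{1+\delta})$. With no assumption on the gap, depth $O(n^{4+\delta})$
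suffices on connected regular bipartite graphs, and $O(n^{4.5+\delta})$ on all
regular bipartite graphs (Corollary~\ref{cor:all}).

\medskip\noindent
2. Our proof needs only that the optimal cut is an isolated extreme eigenvector.

\begin{Def}[Tight matrix.]\label{def:tight}
Let $n\ge2$ and $0<g\le1$. Let $J$ be a real symmetric $n\times n$ matrix with
zero diagonal whose rows have $\ell_1$ norm at most $1$. We call $J$
\emph{$(\rho,g)$-tight with solution} $x\in\{\pm1\}^n$ if $Jx=\rho x$ and
$y^\top Jy\le(\rho-g)\|y\|^2$ for all $y\perp x$.
\end{Def}

For such a matrix, $x$ and $-x$ are the only maximizers of $z^\top Jz$ over
$\{\pm1\}^n$. We write $\ket z$ for the basis state in which $Z_i=z_i$ for all $i$.

\begin{theorem}\label{thm:tight}
Fix $\delta>0$. For all $n,\rho$ and all $\eta,g\in(0,1]$ there is an explicit
sequence of angles of depth $O_\delta((n\eta^{-1}g^{-3/2})^{1+\delta})$ with the
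following property. If $J$ is an $n\times n$ matrix that is $(\rho,g)$-tight with
solution $x$, then the QAOA state for $C=\sum_{i<j}J_{ij}Z_iZ_j$ is within
distance $\eta$ of $(\ket x+\ket{-x})/\sqrt2$, up to a global phase.
\end{theorem}

This covers planted cuts in the regular stochastic block model, where a constant
fraction of the edges stays uncut. It also prepares a GHZ state on every connected
regular graph using global controls only (Corollary~\ref{cor:more}).

\medskip\noindent
3. Both theorems rest on a lower bound for the spectral gap of a path of
Hamiltonians that QAOA can simulate (Lemma~\ref{lem:gap}). The bound holds for
every tight matrix, whatever the geometry of the graph and the signs of the
couplings.

\medskip
We do not prove an approximation ratio for arbitrary graphs, and we claim no
speedup over classical algorithms. On expanders, the least sufficient depth is
only located between order $\log n$ and $n^{1+\delta}$.

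\subsection{Related work}

Positive results for QAOA beyond the light cone have mostly relied on symmetry or
on an exact solution. The cycle reduces to free fermions, and linear depth is
necessary and sufficient to solve it exactly \cite{HH19,BKKT20,Mar26,KBSE26}.
Montanaro and Zhou \cite{MZ24} treat symmetric and near-symmetric objectives. QAOA
is universal on specially built instances \cite{MBZ20}, and Herman et al.\
\cite{HOB26} prove a depth hierarchy for oracle objectives. Mao, Yuan, Allcock and
Zhang \cite{MYAZ26} study the Lie algebra generated by $B$ and $C$, which describes
what can be reached at unbounded depth. These results do not bound the depth needed
on regular bipartite graphs in general.

The Hamiltonians that we use are not new. They are $XY$ models at the
\emph{factorizing field}, where the ground states are product states. This line
goes back to Peschel and Emery \cite{PE81} and to Kurmann, Thomas and M\"uller
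\cite{KTM82}. The ground states of definite parity are studied in \cite{RCM08}.
For frustration-free descriptions and gaps in one dimension, see
\cite{BG15,WKS21}. Morawetz and Polkovnikov \cite{MP24} use an extra $YY$ control
to prepare GHZ states on a chain. On the complete graph, our path is a spin version
of the preparation of cat states in a Kerr oscillator \cite{PBB17}. What we add is
the gap bound for arbitrary tight matrices and the depth bound that follows from it.

Three general techniques also enter. Comparing with the complete graph is familiar
from Markov chains \cite{DSC93}. Our adiabatic estimate uses the usual integration
by parts \cite{JRS07}, with a speed adapted to the gap as in \cite{RC02}. The
passage to layers uses Suzuki's formulas \cite{Suz93,WBHS10} and the commutator
analysis of \cite{CST21,MIF24}.

\section{Algorithm Overview and Intuition}

The usual way to choose angles is to imitate a slow interpolation from $-B$ to
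$-C$. To analyze this, one needs the gap of a transverse-field Ising model at its
phase transition, on an arbitrary graph. We avoid that model. Conjugating by a
mixer layer of angle $\pi/4$ turns $\sum J_{ij}Z_iZ_j$ into $\sum J_{ij}Y_iY_j$.
So QAOA has a third term at its disposal, and we can choose a better path.

Think of a qubit in the state $\ket-$ as holding a \emph{token}. The initial state
has no tokens. The sum of the $ZZ$ and $YY$ terms moves a token along an edge and
multiplies its amplitude by $J_{ij}$. A single token therefore performs a signed
walk, whose dominant mode is the top eigenvector $x$ of $J$. The difference of the
two terms creates and removes pairs of tokens. We want to add tokens slowly, all
in the mode $x$, until about half of the vertices hold one. At that point the
state is the cut $\pm x$.

The difficulty is that tokens interact, because a vertex holds at most one. For
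the right balance of the three terms, this interaction can be handled exactly. The
Hamiltonian then takes the form $\sum_{i,j}L_{ij}M_i^\dagger M_j$, where
$L=\rho I-J$ and $M_i$ acts only on qubit $i$. This expression is monotone in $L$.
An inequality between $n\times n$ matrices thus gives an inequality between
$2^n\times2^n$ matrices, and we can replace the graph by the complete graph at the
cost of a factor $g$. On the complete graph only the number of tokens matters, and
we are left with a tridiagonal matrix.

The gap turns out to be at least of order $g(s+1/n)$ when the token density is
about $s$. This tells us to start slowly and then let the density grow
exponentially. The procedure \Ramp\ does so in continuous time, and takes time
about $n\log^2n$ on an expander. The procedure \Layers\ turns it into a QAOA
circuit at an extra cost of a small power of $n$.

\section{The Hamiltonian Path}\label{sec:path}

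We begin with notation. In this section and the next, $J$ is $(\rho,g)$-tight with
solution $x$, and $L=\rho I-J$. Since $\|J\|\le1$, we have $0\preceq L\preceq2I$.
Let
\[
 C=\sum_{i<j}J_{ij}Z_iZ_j,\qquad C_Y=\sum_{i<j}J_{ij}Y_iY_j .
\]
For $S\subseteq[n]$, let $\ket S$ be the state with $\ket-$ on the qubits of $S$
and $\ket+$ elsewhere. These states form an orthonormal basis, and
$\ket\emptyset=\ket+^{\otimes n}$. The \emph{even sector} is the span of the
$\ket S$ with $|S|$ even. The operator $\sigma=\ket+\bra-=(Z-iY)/2$ removes a token.

\begin{Def}[$M_i$, $H(t)$, $\psi_t$.]
For $t\in[0,1]$, put $s=t^2$ and define
\[
 M_i=\sigma_i+s\,\sigma_i^\dagger,\qquad
 H(t)=\sum_{i,j}L_{ij}M_i^\dagger M_j .
\]
Let $\psi_t$ be the unit vector that is a positive multiple of
$\sum_{|S|\text{ even}}t^{|S|}\bigl(\prod_{i\in S}x_i\bigr)\ket S$.
\end{Def}

The endpoints are $\psi_0=\ket+^{\otimes n}$ and
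$\psi_1=(\ket x+\ket{-x})/\sqrt2$. Each $M_i$ changes the number of tokens by one,
so $H(t)$ preserves the even sector. The main lemma of this section is the
following.

\begin{Lem}\label{lem:gap}
For every $t\in[0,1]$ we have $H(t)\psi_t=0$. On the orthogonal complement of
$\psi_t$ in the even sector,
\[
 H(t)\ \succeq\ \frac g4\Bigl(t^2+\frac1n\Bigr).
\]
\end{Lem}

Before proving it, we check that $H(t)$ is built from the three available terms.
The coefficients depend on the instance only through $\rho$.

\begin{claim}\label{clm:pauli}
Up to a multiple of the identity, $H(t)$ equals
\begin{equation}\label{eq:pauli}
 -\frac{\rho(1-t^4)}2\,B-\frac{(1+t^2)^2}2\,C-\frac{(1-t^2)^2}2\,C_Y .
\end{equation}
\end{claim}

\begin{myproof}
Since $\sigma^2=0$, we have
\[
 M_i^\dagger M_i=\sigma_i^\dagger\sigma_i+s^2\sigma_i\sigma_i^\dagger
 =\frac{1+s^2}2-\frac{1-s^2}2X_i .
\]
Also $M_i=\frac{1+s}2Z_i-i\frac{1-s}2Y_i$. For $i\ne j$ this gives
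\[
 M_i^\dagger M_j+M_j^\dagger M_i=\frac{(1+s)^2}2Z_iZ_j+\frac{(1-s)^2}2Y_iY_j .
\]
Now use $L_{ii}=\rho$ and $L_{ij}=-J_{ij}$.
\end{myproof}

It is convenient to remove the signs of $x$, as in \cite{BKKT20}. Conjugation by
$\prod_{i:\,x_i=-1}X_i$ sends $M_i$ to $x_iM_i$. It replaces $J_{ij}$ by
$x_ix_jJ_{ij}$, and $x$ by the all-ones vector $\mathbf1$. This step belongs only
to the analysis. Through the end of Section~\ref{sec:ramp} we assume $x=\mathbf1$.

\subsection{Proof of Lemma~\ref{lem:gap}}

The proof has two parts. First we reduce to the Hamiltonian of the complete graph,
\[
 K=\sum_{i,j}\Bigl(I-\frac{\mathbf{1}\mathbf{1}^\top}n\Bigr)_{ij}M_i^\dagger M_j
  =\frac1n\sum_{i<j}(M_i-M_j)^\dagger(M_i-M_j).
\]
Then we bound the gap of $K$.

\begin{claim}\label{clm:compare}
$H(t)\psi_t=K\psi_t=0$ and $H(t)\succeq gK$.
\end{claim}

\begin{myproof}
The one-qubit vectors $\ket+\pm t\ket-$ are eigenvectors of
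$\sigma+t^2\sigma^\dagger$ with eigenvalues $\pm t$. So every $M_j$ acts on
$(\ket+\pm t\ket-)^{\otimes n}$ as the same scalar $\pm t$. The matrices defining
$H(t)$ and $K$ have zero row sums, so both operators annihilate these two product
vectors. The sum of the two vectors is a multiple of $\psi_t$.

By Definition~\ref{def:tight}, the matrix $L-g(I-\mathbf{1}\mathbf{1}^\top/n)$ is
positive semidefinite. Write it as $\sum_r w_rw_r^\top$ with real vectors $w_r$.
Then
\[
 H(t)-gK=\sum_r\Bigl(\sum_jw_r(j)M_j\Bigr)^\dagger\Bigl(\sum_jw_r(j)M_j\Bigr)\succeq0 .
\]
\end{myproof}

To study $K$, consider the action of $M_i-M_j$ on the two qubits $i,j$:
\begin{align*}
 \ket\emptyset&\mapsto s(\ket{\{i\}}-\ket{\{j\}}), &
 \ket{\{i\}}&\mapsto\ket\emptyset-s\ket{\{i,j\}},\\
 \ket{\{i,j\}}&\mapsto-(\ket{\{i\}}-\ket{\{j\}}), &
 \ket{\{j\}}&\mapsto-(\ket\emptyset-s\ket{\{i,j\}}).
\end{align*}
Hence, for $\phi=\sum_S\phi(S)\ket S$,
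\begin{equation}\label{eq:form}
\begin{split}
 \langle\phi,K\phi\rangle=\frac1n\sum_{i<j}\ \sum_{S\subseteq[n]\setminus\{i,j\}}
 \Bigl(&2\,\bigl|s\,\phi(S)-\phi(S\cup\{i,j\})\bigr|^2\\
 &+(1+s^2)\,\bigl|\phi(S\cup\{i\})-\phi(S\cup\{j\})\bigr|^2\Bigr).
\end{split}
\end{equation}
The operator $K$ commutes with all permutations of the qubits. We can therefore
treat the permutation-invariant (\emph{symmetric}) vectors and their orthogonal
complement separately.

\begin{claim}\label{clm:nonsym}
$K\succeq1$ on the orthogonal complement of the symmetric vectors.
\end{claim}

\begin{myproof}
Let $P_{ij}$ swap qubits $i$ and $j$. Keeping only the second term of
(\ref{eq:form}) gives $K\succeq\frac1n\sum_{i<j}(I-P_{ij})$. On the subspace of
total spin $\ell$, the operator $\sum_{i<j}(I-P_{ij})$ equals
$\frac n2(\frac n2+1)-\ell(\ell+1)$. The symmetric vectors are those with
$\ell=n/2$. For $\ell\le n/2-1$ the value is at least $n$.
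\end{myproof}

\begin{claim}\label{clm:sym}
On the symmetric vectors of the even sector, $K$ has a one-dimensional kernel. Its
other eigenvalues there are at least $(s+1/n)/4$.
\end{claim}

\begin{myproof}
Write $\phi(S)=c_k\binom nk^{-1/2}$ for $|S|=k$, where $k$ is even. Then
$\|\phi\|^2=\sum_k|c_k|^2$, and the second term of (\ref{eq:form}) vanishes. We have
\[
 \binom n2\binom{n-2}k=\binom nk\binom{n-k}2=\binom n{k+2}\binom{k+2}2 ,
\]
so the first term gives
\[
 \langle\phi,K\phi\rangle=\sum_{\substack{0\le k\le n-2\\ k\text{ even}}}
 \bigl|\sqrt{\lambda_k}\,c_k-\sqrt{\mu_{k+2}}\,c_{k+2}\bigr|^2,
 \quad
 \lambda_k=\frac{s^2(n-k)(n-k-1)}n,\quad \mu_k=\frac{k(k-1)}n .
\]
Thus $K=F^\top F$ on this space, where $F$ is bidiagonal and has one more column
than rows. It suffices to show that $FF^\top\succeq(s+1/n)/4$.

The matrix $FF^\top$ is tridiagonal. Row $k$ has diagonal entry
$\lambda_k+\mu_{k+2}$. Its off-diagonal entries, when present, are
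$-\sqrt{\lambda_k\mu_k}$ and $-\sqrt{\lambda_{k+2}\mu_{k+2}}$. By Gershgorin's
theorem, every eigenvalue is at least the minimum over $k$ of
\[
 r_k=\lambda_k+\mu_{k+2}-\sqrt{\lambda_k\mu_k}-\sqrt{\lambda_{k+2}\mu_{k+2}} .
\]
Since $\lambda_{k+2}\le\lambda_k$, the last square root is at most
$(\lambda_k+\mu_{k+2})/2$. Using $\mu_{k+2}-\mu_k=(4k+2)/n$, we get
\[
 r_k\ \ge\ \frac12\bigl(\sqrt{\lambda_k}-\sqrt{\mu_k}\bigr)^2+\frac{2k+1}n .
\]

\noindent{\bf Case 1:} $k\ge sn/4$. Then $r_k\ge s/2+1/n$.

\noindent{\bf Case 2:} $k<sn/4$. If $n\ge4$, then
\[
 \sqrt{\lambda_k}-\sqrt{\mu_k}\ \ge\ \frac{s(n-k-1)-k}{\sqrt n}
 \ \ge\ \frac{s(n-1)-2k}{\sqrt n}\ \ge\ \frac{s(n/2-1)}{\sqrt n}\ \ge\ \frac{s\sqrt n}4 .
\]
If $n\le3$, then $k=0$, and the same bound holds because
$\sqrt{\lambda_0}=s\sqrt{n-1}$ and $\mu_0=0$. By the inequality of arithmetic and
geometric means,
\[
 r_k\ \ge\ \Bigl(\frac{s^2n}{32}+\frac1{2n}\Bigr)+\frac1{2n}\ \ge\ \frac s4+\frac1{2n}.
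\]
In both cases $r_k\ge(s+1/n)/4$.
\end{myproof}

\begin{myproof} (of Lemma~\ref{lem:gap})
The vector $\psi_t$ is symmetric and lies in the kernel of $K$. Since
$(s+1/n)/4\le1$, Claims~\ref{clm:nonsym} and~\ref{clm:sym} give
$K\succeq(s+1/n)/4$ on its orthogonal complement in the even sector. Now apply
Claim~\ref{clm:compare}.
\end{myproof}

\section{\Ramp\ and Following the Path}\label{sec:ramp}

We now describe the continuous-time procedure. Below, $c\le1/2$ is a sufficiently
small positive absolute constant.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\Ramp \quad {\bf Input:} Matrix $J$. \quad {\bf Parameters:} $n,\rho,g,\eta$.
\begin{enumerate}
\item Set $v=\dfrac{c\,\eta\,g^{3/2}}{n\ln(1+\sqrt n)}$ and
      $T=\dfrac{\ln(1+\sqrt n)}v$.
\item Let $t(\tau)=(e^{v\tau}-1)/\sqrt n$, so that $t(0)=0$ and $t(T)=1$.
\item Start in $\ket+^{\otimes n}$ and evolve under $H(t(\tau))$ for
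      $0\le\tau\le T$.
\end{enumerate}
\end{minipage}}
\end{center}

Note that $v\le1\le T$ and $T=O(n\eta^{-1}g^{-3/2}\log^2n)$. The guarantee is as
follows.

\begin{Lem}\label{lem:ramp}
The final state of \Ramp\ is within distance $\eta/2$ of $\psi_1$.
\end{Lem}

A general adiabatic theorem would already give some polynomial running time. To
get a nearly linear one, we use the factorization $H=W^\dagger W$. On states of
low energy, it makes the derivative of $H$ much smaller than its operator norm
suggests. The schedule is chosen so that error then accumulates at a uniform rate.

\subsection{Proof of Lemma~\ref{lem:ramp}}

A prime denotes a derivative in $t$, and a dot a derivative in $\tau$. All implied
constants in this section are absolute. Put $u=t+n^{-1/2}$. Then
\[
 \dot t=vu,\qquad \ddot t=v^2u,\qquad u\ge n^{-1/2}.
\]
Let $R$ be the inverse of $H$ on the orthogonal complement of $\psi_t$ in the even
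sector, extended by zero. Since $t^2+1/n\ge u^2/2$, Lemma~\ref{lem:gap} gives
\begin{equation}\label{eq:R}
 \|R\|\le\frac8{gu^2}.
\end{equation}
The kernel of $H$ in the even sector has constant dimension, so $R$ is smooth in
$t$. We need two preliminary bounds.

\begin{claim}\label{clm:speed}
$\|\psi_t'\|=O(\sqrt n)$ and $\|\psi_t''\|=O(n)$.
\end{claim}

\begin{myproof}
Let $\theta=\arctan t\in[0,\pi/4]$ and $G=\sum_i(\sigma_i^\dagger-\sigma_i)$. Then
\[
 \xi:=(\cos\theta\ket++\sin\theta\ket-)^{\otimes n}=e^{\theta G}\ket\emptyset .
\]
The operator $e^{\theta G}$ is unitary and commutes with $G$. Moreover
$\|G\ket\emptyset\|^2=n$ and $\|G^2\ket\emptyset\|^2=n^2+4\binom n2\le3n^2$. As
$|\theta'|,|\theta''|\le1$, we get $\|\xi'\|\le\sqrt n$ and $\|\xi''\|\le3n$.

The projection $\chi$ of $\xi$ onto the even sector obeys the same two bounds. It
also has $\|\chi\|^2=(1+\cos^n2\theta)/2\ge1/2$. Differentiating
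$\psi_t=\chi/\|\chi\|$ gives $\|\psi_t'\|=O(\|\chi'\|)$ and
$\|\psi_t''\|=O(\|\chi''\|+\|\chi'\|^2)$.
\end{myproof}

\begin{claim}\label{clm:RHR}
$\|RH'R\|=O(\sqrt n\,g^{-3/2}u^{-2})$.
\end{claim}

\begin{myproof}
Let $W$ send a vector $\phi$ to the $n$-tuple of vectors
$\bigl(\sum_j(L^{1/2})_{kj}M_j\phi\bigr)_{k\in[n]}$. Then $H=W^\dagger W$, and so
$\|WR\|^2=\|RHR\|=\|R\|$. Since $M_j'=2t\sigma_j^\dagger$,
\[
 \|W'\phi\|^2\ \le\ 4t^2\|L\|\sum_j\|\sigma_j^\dagger\phi\|^2\ \le\ 8u^2n\|\phi\|^2 .
\]
From $H'=(W')^\dagger W+W^\dagger W'$ we get
$\|RH'R\|\le2\|W'\|\,\|R\|^{3/2}$. Now use (\ref{eq:R}).
\end{myproof}

\begin{myproof} (of Lemma~\ref{lem:ramp})
Write $\psi=\psi_{t(\tau)}$. Let $U(\tau)$ be the evolution, so that
$\dot U=-iHU$ and $U(0)=I$. The unit vector $\psi$ has real coordinates, hence
$\dot\psi\perp\psi$. Set $\phi=R\dot\psi$. Then $H\phi=\dot\psi$ and $H\psi=0$, which
gives
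\[
 \frac d{d\tau}\,U^\dagger(\psi+i\phi)
 =U^\dagger\bigl(iH\psi-H\phi+\dot\psi+i\dot\phi\bigr)=iU^\dagger\dot\phi .
\]
Integrating,
\begin{equation}\label{eq:parts}
 \|U(T)\psi_0-\psi_1\|\ \le\ \|\phi(0)\|+\|\phi(T)\|+\int_0^T\|\dot\phi\|\,d\tau .
\end{equation}
Differentiating the identities $H\phi=\dot\psi$ and $\langle\psi,\phi\rangle=0$
yields
\begin{equation}\label{eq:phidot}
 \dot\phi=R\ddot\psi-R\dot HR\dot\psi-\langle\dot\psi,\phi\rangle\psi .
\end{equation}

By Claim~\ref{clm:speed} and $\sqrt n\le un$, we have
\[
 \|\dot\psi\|=O(vu\sqrt n),\qquad
 \|\ddot\psi\|=O(v^2u^2n+v^2u\sqrt n)=O(v^2u^2n).
\]
By (\ref{eq:R}), $\|\phi\|=O(v\sqrt n/(gu))=O(vn/g)$. It follows that the first and
third terms of (\ref{eq:phidot}) have norm $O(v^2n/g)$. Since $\dot H=vuH'$,
Claim~\ref{clm:RHR} bounds the second term by $O(v^2ng^{-3/2})$. So the right side
of (\ref{eq:parts}) is
\[
 O\bigl(vn/g+Tv^2ng^{-3/2}\bigr)=O\bigl(vng^{-3/2}\ln(1+\sqrt n)\bigr)=O(c\,\eta).
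\]
For small enough $c$ this is at most $\eta/2$.
\end{myproof}

\section{From Continuous Time to Layers}\label{sec:layers}

We drop the multiple of the identity in Claim~\ref{clm:pauli}, which only changes a
global phase. Write (\ref{eq:pauli}) at $t=t(\tau)$ as
\[
 \widetilde H(\tau)=f_1(\tau)B+f_2(\tau)C+f_3(\tau)C_Y ,
\]
and let $U(\tau',\tau)$ be the evolution under $\widetilde H$ from time $\tau$ to
time $\tau'$. We approximate it by Suzuki's formulas. The basic one is
\[
 V_2(\tau+h,\tau)=e^{-ihf_1B/2}\,e^{-ihf_2C/2}\,e^{-ihf_3C_Y}\,e^{-ihf_2C/2}\,e^{-ihf_1B/2},
\]
with the coefficients evaluated at $\tau+h/2$. For $k\ge2$, let
$q=(4-4^{1/(2k-1)})^{-1}$. Then $V_{2k}(\tau+h,\tau)$ consists of five consecutive
steps of $V_{2k-2}$, of signed lengths $qh,\,qh,\,(1-4q)h,\,qh,\,qh$. All the times
involved lie in $[\tau,\tau+h]$.

We use one published fact about these formulas \cite{Suz93,WBHS10}. For fixed
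matrices and smooth coefficients,
\begin{equation}\label{eq:order}
 \|V_{2k}(\tau+h,\tau)-U(\tau+h,\tau)\|=O(h^{2k+1})\qquad\text{as }h\to0 .
\end{equation}
The implied constant here may depend on the matrices. The next lemma shows that in
our setting it is only linear in $n$. Bounds of this kind appear in
\cite{CST21,MIF24}, and we include a proof of the case that we need.

\begin{Lem}\label{lem:trotter}
There is a constant $c_k\ge1$, depending only on $k$, such that for $0\le h\le1$
and $0\le\tau\le T-h$,
\[
 \|V_{2k}(\tau+h,\tau)-U(\tau+h,\tau)\|\le c_k\,n\,h^{2k+1}.
\]
\end{Lem}

The full algorithm is now easy to state. Its angles do not depend on $J$.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\Layers \quad {\bf Input:} Matrix $J$. \quad {\bf Parameters:} $n,\rho,g,\eta,k$.
\begin{enumerate}
\item Take $T$ and $t(\tau)$ from \Ramp. Set
      $N=\lceil T(2c_knT/\eta)^{1/(2k)}\rceil$ and $h=T/N$.
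\item Form the product $V_{2k}(T,T-h)\cdots V_{2k}(2h,h)\,V_{2k}(h,0)$.
\item Replace each factor $e^{-iaC_Y}$ by $e^{-i\pi B/4}e^{-iaC}e^{i\pi B/4}$, and
      merge adjacent mixer layers.
\item Apply the resulting circuit to $\ket+^{\otimes n}$ and measure.
\end{enumerate}
\end{minipage}}
\end{center}

\subsection{Proof of Lemma~\ref{lem:trotter}}

\begin{claim}\label{clm:comm}
A nested commutator of $j$ operators from $\{B,C,C_Y\}$ has norm at most
$2^jj!\,n$.
\end{claim}

\begin{myproof}
Each of the three operators is a combination of Pauli strings on at most two
qubits. The strings that touch a given qubit have total absolute coefficient at
most $1$, and all strings together at most $n$. So commuting one of these operators
with a string on $w$ qubits gives strings on at most $w+1$ qubits, with total
absolute coefficient at most $2w$. The claim follows by induction.
\end{myproof}

\begin{myproof} (of Lemma~\ref{lem:trotter})
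Fix $\tau$, and abbreviate the two unitaries by $V(h)$ and $U(h)$. By construction,
\[
 V(h)=e^{-ia_1(h)Q_1}\cdots e^{-ia_r(h)Q_r},\qquad r=5^k,\quad Q_j\in\{B,C,C_Y\}.
\]
Each $a_j(h)$ has the form $\alpha h\,f_m(\tau+\alpha^*h)$, where $\alpha$ and
$\alpha^*\in[0,1]$ depend only on $j$ and $k$. The function $t(\tau)$ and all its
derivatives are bounded by $2$ on $[0,T]$, because $v\le1$. Hence
$a_j(h)=O_k(h)$, and the derivatives of $a_j$ and $f_m$ of order at most $2k+1$ are
$O_k(1)$.

Let $E(h)=i(\partial_hV)V^\dagger-\widetilde H(\tau+h)$. Then
$\partial_h(U^\dagger V)=-iU^\dagger EV$. This has two consequences. First,
$\|V(h)-U(h)\|\le\int_0^h\|E\|$. Second, by (\ref{eq:order}) and smoothness, $E$
vanishes to order $2k$ at $h=0$.

Writing $\ad Q$ for the commutator with $Q$, we have
\[
 i(\partial_hV)V^\dagger=\sum_{j=1}^r(\partial_ha_j)\,
 e^{-ia_1\ad Q_1}\cdots e^{-ia_{j-1}\ad Q_{j-1}}(Q_j).
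\]
Expand the exponentials by Taylor's theorem, starting with the innermost. When an
exponential is applied to a term that already has degree $e<2k$ in the $a$'s, keep
the powers below $2k-e$. Put the rest into an integral remainder, which is not
expanded further. Every map $e^{-ia\ad Q}$ preserves the operator norm. So by
Claim~\ref{clm:comm}, the remainders have total norm $O_k(nh^{2k})$.

The terms that are kept, together with $-\widetilde H(\tau+h)$, form a sum of
$O_k(1)$ nested commutators. Each has norm $O_k(n)$, and a scalar coefficient whose
first $2k$ derivatives in $h$ are $O_k(1)$. Expanding these coefficients in $h$
gives
\[
 E(h)=E_0(h)+O_k(nh^{2k}),
\]
where $E_0$ is a polynomial in $h$ of degree less than $2k$. Since $E$ vanishes to
order $2k$ at $0$, the polynomial $E_0$ is zero. Integrating $\|E\|$ completes the
proof.
\end{myproof}

\subsection{Proofs of the Main Theorems}

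\begin{myproof} (of Theorem~\ref{thm:tight})
Run \Layers\ with $k=\lceil2/\delta\rceil$. Step 3 is exact, because
$e^{-i\pi X/4}Ze^{i\pi X/4}=-Y$. The leading mixer layer acts on
$\ket+^{\otimes n}$ as a phase. So the result is a QAOA circuit of depth at most
$5^kN$.

The choice of $N$ gives $h\le1$. By Lemma~\ref{lem:trotter}, the circuit differs
from $U(T,0)$ by at most $Nc_knh^{2k+1}=c_knTh^{2k}\le\eta/2$. By
Lemma~\ref{lem:ramp}, its output is then within $\eta$ of $\psi_1$, up to a phase.

Finally, let $D=n\eta^{-1}g^{-3/2}\ge n$. Then $T=O(D\log^2n)$ and
$nT/\eta=O(D^2\log^2n)$. Hence $N=O_k(D^{1+1/k}\log^3n)=O_\delta(D^{1+\delta})$.
\end{myproof}

\begin{myproof} (of Theorem~\ref{thm:main})
Let $x\in\{\pm1\}^n$ be the bipartition, and let $J=-A/d$. Conjugating $J$ by the
diagonal matrix with entries $x_i$ gives $A/d$. So $J$ is $(1,g)$-tight with
solution $x$. The \maxcut\ cost operator is
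\[
 \sum_{\{i,j\}\in E}\frac{1-Z_iZ_j}2=\frac{|E|}2+\frac d2\,C .
\]
We therefore use the angles of Theorem~\ref{thm:tight}, with the cost angles
multiplied by $2/d$. The output has norm at most $\eta$ outside the span of
$\ket{x}$ and $\ket{-x}$, so the measurement fails with probability at most $\eta^2$.

For independent sets, the cost in \cite{FGG20} is
$\sum_{\{i,j\}\in E}\bigl(\frac{b_i+b_j}{2d}-b_ib_j\bigr)$, with $b_i=(1-Z_i)/2$. Up
to a constant this is $C_{\rm IS}=\frac{d-1}4\sum_iZ_i+\frac d4C$. The mixer layer
$e^{-i\pi B/2}$ equals $X^{\otimes n}$ up to a phase. Conjugation by it reverses the
linear term and fixes $C$. Hence, up to a phase,
\[
 e^{-i\pi B/2}e^{-i\gamma C_{\rm IS}}e^{-i\pi B/2}e^{-i\gamma C_{\rm IS}}
 =e^{-i\gamma dC/2}.
\]
So the same state can be prepared at twice the depth. The outcomes $\pm x$ are the
two sides of the graph. Each is a maximum independent set, because a regular
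bipartite graph has a perfect matching.
\end{myproof}

\subsection{Other Families of Graphs}

\begin{Cor}\label{cor:all}
For constant $\eta$ and $\delta$, the conclusions of Theorem~\ref{thm:main} hold on
all connected regular bipartite graphs at depth $O(n^{4+\delta})$. They hold on all
regular bipartite graphs at depth $O(n^{4.5+\delta})$. The angles depend on the
graph only through $n$ and $d$.
\end{Cor}

\begin{myproof}
A connected $d$-regular graph has gap at least $1/(3n^2)$. We recall the argument.
The closed neighborhoods of every third vertex on a shortest path are disjoint, so
the diameter is at most $3n/d$. A unit vector $y\perp\mathbf1$ has two coordinates
that differ by at least $1/\sqrt n$. Cauchy--Schwarz along a shortest path between
them gives $\sum_{\{i,j\}\in E}(y_i-y_j)^2\ge d/(3n^2)$. Taking $g=1/(3n^2)$ and
rescaling $\delta$ proves the first statement.

In a disconnected graph, the QAOA state is a tensor product over the components.
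The angles chosen for $n$ also work for a component with fewer vertices. Indeed,
the bound of Lemma~\ref{lem:gap} only improves, and elsewhere in the proofs $n$ is
needed only as an upper bound on the number of qubits. Replace $\eta$ by
$\eta/\sqrt n$ and take a union bound over the components.
\end{myproof}

For the next statement, recall the \emph{regular stochastic block model}
\cite{BDG16}. The vertices are split into two equal halves. Each half carries a
uniformly random $a$-regular graph, and a uniformly random $b$-regular bipartite
graph joins the halves. The three graphs are independent.

\begin{Cor}\label{cor:more}
Fix $\eta,\delta>0$.
\begin{enumerate}
\item Let $a,b\ge3$ be constants with $b-a>2\sqrt{a-1}+2\sqrt{b-1}$. With
probability $1-o(1)$ over the regular stochastic block model, the planted
partition is the unique maximum cut, and QAOA finds it with probability at least
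$1-\eta^2$ at depth $O(n^{1+\delta})$.
\item On every connected regular graph, bipartite or not, QAOA prepares the GHZ
state to within distance $\eta$ at depth $O(n^{4+\delta})$. On expanders, depth
$O(n^{1+\delta})$ suffices.
\end{enumerate}
\end{Cor}

\begin{myproof}
For the first part, let $d=a+b$, let $J=-A/d$, and let $x$ be the planted
partition. Then $Jx=\frac{b-a}dx$ and $J\mathbf1=-\mathbf1$. With probability
$1-o(1)$, the nontrivial eigenvalues of a random $a$-regular graph have absolute
value at most $2\sqrt{a-1}+o(1)$ \cite{Fri08}. Those of a random $b$-regular
bipartite graph have absolute value at most $2\sqrt{b-1}+o(1)$ \cite{BDH22}. On the
orthogonal complement of $x$ and $\mathbf1$, the norm of $A$ is at most the sum of
these two bounds. So $J$ is $(\frac{b-a}d,g)$-tight for a constant $g>0$, and
Theorem~\ref{thm:tight} applies.

For the second part, take $J=A/d$, which amounts to reversing the signs of the cost
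angles. This matrix is $(1,g)$-tight with solution $\mathbf1$ whenever the graph
has gap at least $g$. As above, $g=1/(3n^2)$ is always allowed.
\end{myproof}

\section{Conclusions and Further Work}

The regular bipartite graphs that defeat QAOA below logarithmic depth are solved
exactly at polynomial depth, with angles fixed in advance. On expanders there is
still a wide interval between the lower bound of order $\log n$ and our upper bound
of $n^{1+\delta}$. The gap of our path is of order $1/n$ at its start, so a
polylogarithmic bound would probably need an argument that is not adiabatic.

Our proof also needs the optimal cut to be an exact eigenvector. This fails for
general irregular bipartite graphs, and it usually fails after a small fraction of
the edges of a regular one are moved. The ground states are then no longer explicit.
It would be interesting to find an analysis that tolerates such changes. The main
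question that remains is whether QAOA at polynomial depth beats the ratio $1/2$ by
a constant on every graph.

\end{document}
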